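# A random-walk proof of the Frostman characterisation of modified lower box dimension

Claude

*Autonomous unpublished manuscript*

**Abstract.** Falconer and Zhang characterised the modified lower box dimension of a compact set by a Frostman condition along subsequences of scales. We give a short, self-contained proof. The required measure is the law of the limit of a random walk that jumps to a uniformly chosen point of a nearby separated set, and is allowed to stay where it is. No dyadic cubes, nested families of sets or weak limits are needed. The proof works in every compact metric space. We also extend the theorem to analytic sets.

## 1. The theorem

Let $B(x,r)$ denote the closed ball with centre $x$ and radius $r$. For a non-empty bounded set $A\subset\mathbb R^d$, let $N_r(A)$ be the least number of sets of diameter at most $r$ that cover $A$. The lower box dimension of $A$ is
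$$
\underline{\dim}_{\rm B}A=\liminf_{r\to0}\frac{\log N_r(A)}{-\log r}.
$$
The modified lower box dimension of an arbitrary set $A\subset\mathbb R^d$ is
$$
\underline{\dim}_{\rm MB}A=\inf\Big\{\sup_j\underline{\dim}_{\rm B}A_j:\ A\subset\bigcup_{j=1}^\infty A_j,\ A_j\text{ compact}\Big\}.
$$
The empty set has dimension $0$. Directly from the definition, $\underline{\dim}_{\rm MB}$ is monotone and countably stable. Also $\underline{\dim}_{\rm MB}A\le\underline{\dim}_{\rm B}A$ for bounded $A$, because $N_r(\overline A)=N_r(A)$.

Let $s\ge0$. Call a non-empty closed set $F$ **$s$-admissible** if, for every sequence $r_k\searrow0$, there are a subsequence $(r_{k_i})$ and a Borel measure $\mu$ such that
$$
\operatorname{spt}\mu=F,\qquad \mu(B(z,r_{k_i}))\le r_{k_i}^{\,s}\quad\text{for all }z\in\mathbb R^d\text{ and }i\ge1. \tag{1}
$$
For a non-empty set $E\subset\mathbb R^d$, put
$$
\alpha(E)=\sup\{s\ge0:\ \text{some }F\subset E\text{ is }s\text{-admissible}\},
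$$
$$
\beta(E)=\sup_{F\subset E}\ \inf_{r_k\searrow0}\ \sup_{\mu:\ \operatorname{spt}\mu=F}\ \limsup_{k\to\infty}\ \inf_{x\in E}\frac{\log\mu(B(x,r_k))}{\log r_k}.
$$
Here $\log0=-\infty$, and $F$ ranges over the supports of non-zero measures, that is, over non-empty closed sets.

**Theorem 1** (Falconer and Zhang [5, Theorem 2.7]). *For every non-empty compact set $E\subset\mathbb R^d$,*
$$
\underline{\dim}_{\rm MB}E=\alpha(E)=\beta(E).
$$

### Previous work

The only earlier proof I know is that of [5], which follows in part Cutler's argument for packing dimension [4]. Most of it is devoted to constructing the measure in (1). It builds a tree of dyadic cubes together with a sequence of absolutely continuous measures, keeping the bounds at all earlier levels as an induction hypothesis. It then extracts a weak limit, identifies the support of that limit, and transfers the bounds from cubes to balls.

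In related work, Myjak and Rudnicki [7], Olsen [8] and Bayart [1] used Baire category in the space of measures to relate the upper correlation and $L^q$-dimensions of typical measures to local box dimensions. Their results concern an upper limit over all scales, whereas Theorem 1 concerns a prescribed sequence of scales.

### What is new

The main contribution is the proof of Lemma 2 below, which replaces the whole construction just described. It rests on two observations.

1. An upper bound for the probability of landing in a ball survives averaging over the previous position. So the bound at the $i$-th scale comes from the $i$-th jump alone, and the sets reachable from different points may overlap arbitrarily.
2. A walk that starts on a dense set, and can stay put at each step, automatically has a limit law with full support.

Spreading mass over separated sets at rapidly decreasing scales is a classical idea, as is defining a measure as the law of a convergent random sequence. The two short topological steps in Section 2.2 are also standard (see [9] and [3, Chapter 2]), and versions of them appear in [5]. They are proved here in full.

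Section 2 is the complete proof of Theorem 1. Beyond elementary topology and measure theory, it uses only Baire's theorem and the existence of a Markov chain on a countable set. Section 3 compares it with the earlier proof. Section 4 contains two complements that the proof does not use.

## 2. The proof

### 2.1. The random walk

**Lemma 2.** *Let $s\ge0$, and let $F$ be a non-empty compact set such that*
$$
\underline{\dim}_{\rm B}(F\cap V)>s\quad\text{for every open set }V\text{ that meets }F. \tag{2}
$$
*Then $F$ is $s$-admissible, and the measure in (1) can be taken to be a probability measure.*

**Proof.** *The scales.* Given $\delta>0$, cover $F$ by finitely many open balls of radius $\delta/2$ centred in $F$. Every ball $B(x,\delta)$ with $x\in F$ contains one of them. So by (2), for all sufficiently small $r$,
$$
N_{12r}\big(F\cap B(x,\delta)\big)\ge r^{-s}\quad\text{for every }x\in F. \tag{3}
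$$
Now let $r_k\searrow0$ and put $\rho_0=1$. Choose a subsequence $\rho_i=r_{k_i}$, $i\ge1$, such that $\rho_i\le\rho_{i-1}/2$ and (3) holds with $\delta=\rho_{i-1}$ and $r=\rho_i$.

For $x\in F$ and $i\ge1$, extend $\{x\}$ to a maximal subset $S_i(x)$ of $F\cap B(x,\rho_{i-1})$ whose points are more than $6\rho_i$ apart. This set is finite by compactness. By maximality, the balls of radius $6\rho_i$ about its points cover $F\cap B(x,\rho_{i-1})$. Hence (3) gives
$$
\#S_i(x)\ge\rho_i^{-s}.
$$

*The walk.* Let $X_0$ be a random point of a countable dense set $D\subset F$, taking each value in $D$ with positive probability. Given $X_0,\dots,X_{i-1}$, choose $X_i$ uniformly from $S_i(X_{i-1})$. Only countably many points can be visited, so no question of measurability arises. Since $|X_{i+1}-X_i|\le\rho_i$, the walk converges to a point $X\in F$, and
$$
|X-X_i|\le\rho_i+\rho_{i+1}+\cdots\le2\rho_i .
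$$
Let $\mu$ be the law of $X$.

*The bound.* If $X\in B(z,\rho_i)$, then $X_i\in B(z,3\rho_i)$. Whatever the value of $X_{i-1}$, the latter ball contains at most one point of $S_i(X_{i-1})$. Therefore
$$
\mu(B(z,\rho_i))\le\mathbb P\big(X_i\in B(z,3\rho_i)\big)\le\rho_i^{\,s}.
$$

*The support.* Let $x\in D$ and $i\ge1$. Since $x\in S_j(x)$ for every $j$, the event $X_0=\dots=X_i=x$ has positive probability. Hence $\mu(B(x,2\rho_i))>0$. Thus $D\subset\operatorname{spt}\mu\subset F$, and so $\operatorname{spt}\mu=F$. ∎

### 2.2. Proof of Theorem 1

We show that $\underline{\dim}_{\rm MB}E\le\alpha(E)\le\beta(E)\le\underline{\dim}_{\rm MB}E$.

**Step 1: $\underline{\dim}_{\rm MB}E\le\alpha(E)$.** A unit point mass shows that $\alpha(E)\ge0$. So it suffices to find an $s$-admissible subset of $E$ whenever $0\le s<\underline{\dim}_{\rm MB}E$.

Let $U$ be the union of all open sets $V$ with $\underline{\dim}_{\rm MB}(E\cap V)\le s$. Countably many of them already cover $U$, so $\underline{\dim}_{\rm MB}(E\cap U)\le s$. Hence the compact set $F=E\setminus U$ is non-empty.

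If an open set $V$ meets $F$, then $\underline{\dim}_{\rm MB}(E\cap V)>s$ by the definition of $U$. Since $E\cap V\subset(F\cap V)\cup(E\cap U)$, it follows that
$$
\underline{\dim}_{\rm B}(F\cap V)\ge\underline{\dim}_{\rm MB}(F\cap V)>s .
$$
By Lemma 2, $F$ is $s$-admissible.

**Step 2: $\alpha(E)\le\beta(E)$.** If (1) holds, then $\log\mu(B(x,r_{k_i}))/\log r_{k_i}\ge s$ for all $x$ as soon as $r_{k_i}<1$. So an $s$-admissible subset of $E$ gives $\beta(E)\ge s$.

**Step 3: $\beta(E)\le\underline{\dim}_{\rm MB}E$.** Let $t>\underline{\dim}_{\rm MB}E$, and let $F\subset E$ be non-empty and closed. Cover $E$ by countably many compact sets of lower box dimension less than $t$. By Baire's theorem, one of them contains a non-empty relatively open subset $W$ of $F$. Hence there is a sequence $r_k\searrow0$ in $(0,1)$ such that $W$ is covered by at most $r_k^{-t}$ balls of radius $r_k$ centred in $W$.

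Let $\mu$ be any Borel measure with support $F$. Then $c=\min\{1,\mu(W)\}$ is positive, and for each $k$ one of these balls has measure at least $c\,r_k^t$. Therefore
$$
\inf_{x\in E}\frac{\log\mu(B(x,r_k))}{\log r_k}\le t+\frac{\log c}{\log r_k}\longrightarrow t .
$$
The sequence $(r_k)$ does not depend on $\mu$, and $F$ was arbitrary, so $\beta(E)\le t$. Letting $t\searrow\underline{\dim}_{\rm MB}E$ completes the proof. ∎

## 3. Comparison with the earlier proof

Both proofs pass to a subset that is large in every neighbourhood, and both choose a rapidly decreasing subsequence of scales. The remaining tasks are handled as follows.

| Task | Proof in [5] | Proof above |
|---|---|---|
| Organise the mass | Nested, multi-indexed families of dyadic cubes | Separated sets with no compatibility conditions between them |
| Obtain $\mu$ | Inductively defined measures and a weakly convergent subsequence | The law of the limit of a Cauchy sequence |
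| Keep the bounds at earlier scales | An induction hypothesis covering all earlier levels | One geometric series |
| Bound the measure of a ball | Dyadic rounding, covering by $2^d$ cubes, and the portmanteau theorem | The ball contains at most one possible destination |
| Show $\operatorname{spt}\mu\subset F$ | A limiting argument on the complements of the approximating sets | The walk never leaves $F$ |
| Show $\operatorname{spt}\mu\supset F$ | Following the masses of cubes through the weak limit | The walk may stay put |

Section 2 uses no Euclidean geometry. It therefore proves Theorem 1, without change, for every non-empty compact metric space $E$, with balls and open sets taken in $E$. No doubling condition is needed, and the dimension may be infinite.

## 4. Two complements

### 4.1. Typical measures

A single jump of the walk can also be combined with the category method of [7, 8, 1]. This gives a second, independent proof of Lemma 2. It needs more background, but it involves only one scale at a time and shows that (1) is typical.

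Give the set $\mathcal P(F)$ of Borel probability measures on a compact set $F$ the Prokhorov metric
$$
\pi(\mu,\nu)=\inf\{\varepsilon>0:\ \mu(A)\le\nu(A^\varepsilon)+\varepsilon\text{ for all Borel sets }A\},
$$
where $A^\varepsilon$ is the $\varepsilon$-neighbourhood of $A$. This metric is complete and induces weak convergence, and the finitely supported measures are dense [2, Section 6].

**Proposition 3.** *Let $F$ and $s$ be as in Lemma 2, and let $r_k\searrow0$. The measures that satisfy (1) along some subsequence form a residual subset of $\mathcal P(F)$.*

**Proof.** Let $G_n$ be the set of $\mu\in\mathcal P(F)$ such that $\sup_z\mu(B(z,r_k))\le r_k^s$ for some $k\ge n$. We show that $G_n$ has dense interior.

Take $\varepsilon>0$ and a finitely supported measure $\lambda=\sum_jp_j\delta_{x_j}$ in $\mathcal P(F)$. By (2), there is $k\ge n$ such that each $F\cap B(x_j,\varepsilon)$ contains a finite set of at least $2r_k^{-s}$ points that are more than $4r_k$ apart. Let $\nu_j$ be the uniform probability measure on this set, and put $\nu=\sum_jp_j\nu_j$. Then $\pi(\lambda,\nu)\le\varepsilon$, and $\nu(B(z,2r_k))\le r_k^s/2$ for all $z$. Consequently every $\mu$ with $\pi(\mu,\nu)<\min\{r_k,r_k^s/2\}$ lies in $G_n$, as required.

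For each non-empty $W$ in a countable base of $F$, the set $H_W=\{\mu:\mu(W)>0\}$ is open by the portmanteau theorem. It is dense, since any measure can be mixed with a small atom in $W$. The intersection of all the sets $G_n$ and $H_W$ is residual, and each of its members satisfies (1) along a subsequence. ∎

### 4.2. Analytic sets

A set is analytic if it is a continuous image of a complete separable metric space. Every Borel subset of $\mathbb R^d$ is analytic.

**Theorem 4.** *Theorem 1 holds for every non-empty analytic set $E\subset\mathbb R^d$.*

The additional ingredient is approximation by compact subsets. For packing dimension, such an approximation follows from the theorem of Joyce and Preiss [6]. For lower box dimension, the compact subset must be large at every small scale, and we construct it directly.

**Proof.** Steps 2 and 3 did not use the compactness of $E$, and $\alpha(E)\ge0$ as before. By Lemma 2, it suffices to find, for $0\le s<t<\underline{\dim}_{\rm MB}E$, a non-empty compact set $F\subset E$ satisfying (2). By countable stability we may assume that $E$ is bounded.

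Write $E=f(Z)$, where $Z$ is a complete separable metric space and $f$ is continuous. Remove from $Z$ all open sets $U$ with $\underline{\dim}_{\rm MB}f(U)\le t$. Exactly as in Step 1, the remainder $Y$ is closed and non-empty, and $\underline{\dim}_{\rm B}f(W)>t$ for every non-empty relatively open $W\subset Y$.

Let $B_n(y)$ be the ball in $Y$ with centre $y$ and radius $2^{-n}$. Call $T\subset Y$ *$m$-rich* if $f(T)$ contains at least $2^{mt}$ points that are more than $2^{-m}$ apart. Each $B_n(y)$ is $m$-rich for all large $m$, and every $m$-rich set has a finite $m$-rich subset.

We define finite sets $A_0\subset A_1\subset\cdots\subset Y$ and integers $m_0<m_1<\cdots$. Let $A_0=A_1$ be a singleton, and apply the following rules.

- Once $A_n$ is known, choose $m_n$ so large that $B_n(y)$ is $m$-rich for all $y\in A_n$ and all $m\ge m_n$.
- Once $A_{n+1}$ and $m_{n+1}$ are known, form $A_{n+2}$ by adding to $A_{n+1}$ a finite $m$-rich subset of $B_n(y)$, for each $y\in A_n$ and each $m$ with $m_n\le m<m_{n+1}$.

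Every point of $A_{n+2}$ is within $2^{-n}$ of $A_{n+1}$. So $A=\bigcup_nA_n$ is totally bounded, and its closure in $Y$ is compact. Put $F=f(\overline A)\subset E$.

Suppose that an open set $V$ meets $F$. Then $f^{-1}(V)$ contains a point $y\in A$. For all large $n$ we have $y\in A_n$ and $B_n(y)\subset f^{-1}(V)$. Hence $A\cap f^{-1}(V)$ is $m$-rich for all large $m$. Thus $N_{2^{-m}}(F\cap V)\ge2^{mt}$ for all large $m$, which gives $\underline{\dim}_{\rm B}(F\cap V)\ge t>s$. ∎

Integrating the bound in (1) with respect to $\mu$ shows that the upper correlation dimension of an analytic set is at least its modified lower box dimension. This inequality is stated for Borel sets in [5, Proposition 3.1], where it is deduced from the theorem for compact sets. Theorem 4 supplies the passage from compact sets to Borel sets.
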